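\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\un}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\nrd}{nrd}

\newtheorem{theorem}{Theorem}[section]
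\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}

\begin{document}
\title{The exact order of exceptional zeros of anticyclotomic $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a modular elliptic curve over a number field $F$ and let $K/F$ be a quadratic extension. Hern\'andez and Molina proved that the anticyclotomic $p$-adic $L$-function of $E/K$ vanishes to order at least $r$ at a character with $r$ exceptional primes, and they computed its $r$-th derivative in terms of plectic points and Tate periods. We show, for all $F$ and $K$, that the whole Taylor series lies in an explicit product of local ideals, which forces further vanishing along certain $\Z_p$-extensions. We then prove, for arbitrary $r$, that the order is exactly $r$ in two situations. If $K/F$ is CM and the exceptional primes are non-split, this holds for all but finitely many characters in the anticyclotomic tower at a prime of degree one, and our ideal is optimal. If the toric cycle is one-dimensional, it holds for infinitely many pairs of a field $K$ and a character. In both situations the plectic invariants are non-zero.
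\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The $p$-adic Birch and Swinnerton-Dyer conjecture of Mazur, Tate and Teitelbaum \cite{MTT} predicts that a prime of split multiplicative reduction adds exactly one to the order of vanishing of a $p$-adic $L$-function. In analytic rank zero over $\Q$ this was established in two steps. Greenberg and Stevens \cite{GS} expressed the derivative in terms of the Tate period, and the transcendence theorem of \cite{BDGP} showed that their expression is not zero.

In the anticyclotomic setting the first step has been carried very far. For imaginary quadratic fields, Bertolini and Darmon found the Tate period in the derivative when $p$ splits \cite{BD99}, and a Heegner point when $p$ is inert \cite{BD98}. Darmon's construction of local points \cite{Da} was extended to all quadratic extensions $K/F$ in \cite{GMM}, and Bergunde and Gehrmann \cite{BG} bounded the order of vanishing from below in that generality. Fornea and Gehrmann \cite{FG} then introduced plectic points, which account for several inert primes at once.

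The most general formula is due to Hern\'andez and Molina. Let $\mu$ be the anticyclotomic measure attached to $E$, to $K/F$ and to a set $S$ of ordinary primes above $p$, and let $\xi$ be a ring class character. Denote by $S^1$ and $S^2$ the sets of exceptional primes for $\xi$ that are split and non-split in $K$, and put $r=\#S^1+\#S^2$. Let $\g$ be the Lie algebra of the anticyclotomic Galois group at $S$, and write $L_\xi\in\bar\Q_p[[\g]]$ for the Taylor series of $\mu$ at $\xi$. Assuming Oda's conjecture, \cite[Theorem 7.2]{HM} states that
\begin{equation}\label{HMformula}
L_\xi=C\cdot\rec(Q_\xi)\prod_{\p\in S^1}\rec(q_\p)+(\text{terms of degree}>r),\qquad C\neq0,
\end{equation}
where $q_\p$ is the Tate period and $Q_\xi$ is the plectic invariant attached to $S^2$.

Formula \eqref{HMformula} says nothing about the higher terms, and it gives only a lower bound for the order of vanishing unless $Q_\xi\neq0$. When $K/F$ is CM and $\#S^2\leq1$, the invariant $Q_\xi$ comes from a central value or a Heegner point, and these are the subject of the non-vanishing theorems of Vatsal and Cornut \cite{Va,Co,CV2}. When $\#S^2\geq2$ there is no Gross--Zagier formula relating $Q_\xi$ to complex $L$-functions. Fornea and Gehrmann expect plectic points to be non-trivial whenever the rank is smaller than $\#S^2$ \cite[\S1.4]{FG}. The results on their non-triviality that we know from the literature are the computations of \cite{FGM} and the factorization formulas of \cite{FG2} for base change curves.

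Our first result constrains all the terms of $L_\xi$, in the full generality of \eqref{HMformula}. Let $\g_\p\subseteq\g$ be the Lie algebra of the decomposition group at $\p$. From now on $q_\p$ denotes the automorphic period, so that no conjecture is needed. Oda's conjecture says that it is proportional to the Tate period, and this is known for totally real $F$ \cite{GR}.

\begin{intro}\label{A}
For all $F$, $K$ and $\xi$, the series $L_\xi$ lies in the ideal
\[
J=\prod_{\p\in S^2}(\g_\p)\cdot\prod_{\p\in S^1}\big(\rec(q_\p),\,\g_\p^2\big).
\]
In particular, along a direction $\ell\in\g^\vee$ that kills $m$ of the periods $\rec(q_\p)$, the order of vanishing is at least $r+m$.
\end{intro}

For $m\geq1$, formula \eqref{HMformula} gives the bound $r+1$. Our main result turns the lower bound $r$ into an equality and shows that $J$ cannot be made smaller. We state a simplified version of the results of \S\ref{sec:CM}.

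\begin{intro}\label{B}
Let $K/F$ be a CM extension and $\q$ a prime of $F$. Let $\xi_0$ be a character with $r$ exceptional primes, all non-split and different from $\q$, that satisfies the local conditions of \S\ref{sec:towers}. Let $\xi$ run over the twists of $\xi_0$ by the finite order characters of the anticyclotomic tower at $\q$.
\begin{enumerate}
\item For every large $n$, the order of vanishing is exactly $r$ at some $\xi$ of conductor $\q^n$ at $\q$. If $\q$ has degree one, it is exactly $r$ at all but finitely many $\xi$. If $\q\in S$, it is exactly $r$ on a set of density one.
\item If $\q\notin S$ has degree one, any infinite family of the $L_\xi$ spans a dense subspace of $J$.
\item If moreover $\q\nmid p$ and all primes of $S$ are exceptional and of degree one, then for all but finitely many $\xi$ the $\xi$-branch of $\mu$ is a non-zero constant times a unit times $\prod_{\p\in S}(\gamma_\p-1)$. Here $\gamma_\p$ generates the decomposition group at $\p$. Thus the exceptional zeros are its only zeros.
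\end{enumerate}
\end{intro}

One consequence is that the algebraicity statement in \cite[Conjecture 6.2]{HM} is false without the rank hypothesis imposed in \cite{FG} (Corollary \ref{counter}).

In general $Q_\xi$ is a period over a torus of dimension $u+\#S^1$, where $u$ is the number of archimedean places of $F$ that split in $K$. Theorem \ref{B} deals with dimension zero. Our last result deals with dimension one, which includes the non-CM signature used for the experiments of \cite{FGM}.

\begin{intro}\label{C}
Prescribe the local behaviour of $K$ at $S$ and at infinity, and require all multiplicative primes of $S$ to be exceptional. Assume that $u+\#S^1=1$, $S^2\neq\emptyset$ and $\g\neq0$. Then the order of vanishing is exactly $r$ for infinitely many pairs $(K,\xi)$ with distinct fields $K$. If $F$ is imaginary quadratic, then for \emph{every} $K$ with the prescribed behaviour there are infinitely many such $\xi$.
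\end{intro}

The proofs of Theorems \ref{B} and \ref{C} use no complex $L$-values. A Taylor coefficient of $\mu$ is a toric period of a continuous, non-smooth vector in a topologically irreducible Banach representation of $\SL_2(F_S)$. Irreducibility lets us transfer non-degeneracy from smooth vectors to that vector. In the CM case we then follow Vatsal's method \cite{Va}, as developed in \cite{CV2,CH,Hu}, which combines a Galois trace with the distribution theorem of \cite{CV1}. In dimension one we work in the profinite completion of an arithmetic group; see \cite{CN} for an analytic non-vanishing theorem for classical geodesic periods. For imaginary quadratic $F$ we use generation by modular symbols, in the spirit of \cite{AS}.

We do not know how to prove that the order $r$ is attained when $u+\#S^1\geq2$ and $S^2\neq\emptyset$. Nor do we prove that the bound $r+m$ of Theorem \ref{A} is attained when $m\geq1$.

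\section{Setup and notation}

Let $E/F$ be a modular elliptic curve with at least one prime of multiplicative reduction. Let $S$ be a set of primes above $p$ at which $E$ has good ordinary or multiplicative reduction. We write $\A$ for the finite adeles of $F$ and $\fo_v$ for the integers of $F_v$. A set of places used as a subscript selects those places, and as a superscript it omits them. The degree of a prime is the degree of its completion over the corresponding $\Q_l$.

Let $B\supset K$ be a quaternion algebra over $F$ that splits at $S$, and that splits at an archimedean place exactly when $K$ does. The number of such places is $u$. Put $G=B^\times/F^\times$ and $T=K^\times/F^\times$. Let $G(F)_+$ and $T(F)_+$ consist of the elements of totally positive reduced norm, and let $G^1(\A)\subset G(\A)$ be the image of the adeles of reduced norm one. As in \cite{HM}, we assume that the automorphic representation of $E$ transfers to a representation $\pi$ of $G$. Because of the multiplicative prime, $E$ has no complex multiplication and $\pi$ is not isomorphic to any of its non-trivial quadratic twists.

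Let $M_v$ be the maximal compact subgroup of $T(F_v)$. The group $\cG=T(\A)/\overline{T(F)_+}$ is the Galois group of the union of the narrow ring class fields of $K$. The letter $\xi$ always denotes a finite order character $\cG\to\bar\Q_p^\times$, and $k$ denotes a sufficiently large finite extension of $\Q_p$.

Let $Z_S$ be the maximal torsion-free quotient of $\cG/M^S$ and put $\g=Z_S\otimes\Q_p$. Thus $\g$ is the quotient of $\Lie M_S$ by the span of the relative units $T(F)\cap\prod_vM_v$, which form a group of rank $u$. Let $\ft_\p$ be the $p$-adic completion of $T(F_\p)$ tensored with $\Q_p$, and let $\g_\p$ be the image of $\rec:\ft_\p\to\g$. We write $[t]$ for the image of $t$ in $\ft_\p$ or in $\g$. Finally,
\[
\un(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad\bar\un(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.
\]

\section{Automorphic cohomology classes}

In this section we recall the classes from which the measure is built.

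\subsection{Local representations}

For $\p\in S$ identify $G(F_\p)$ with $\PGL_2(F_\p)$. Let $\alpha=\alpha_\p\in\Z_p^\times$ be the unit root of Frobenius. Then $\alpha=\pm1$ if $\p$ is multiplicative, and $\alpha^2\neq1$ otherwise. Let $I_\p$ be the space of continuous functions $f:F_\p^2\setminus0\to\Z_p$ on row vectors with
\[
f(ay)=\alpha^{2\ord(a)}f(y),\qquad\text{endowed with the action}\quad(gf)(y)=\alpha^{-\ord(\det g)}f(yg).
\]
If $\p$ is good, put $V_\p=I_\p$. If $\p$ is multiplicative, put $V_\p=I_\p/\Z_p$ and $\eps_\p(g)=\alpha^{\ord(\det g)}$. Let $V_S$ be the $p$-adically completed tensor product of the $V_\p$. It is the completion of a lattice in $\pi_S$.

Choose a generator $y_0$ of the $K_\p$-module $F_\p^2$. The $T(F_\p)$-equivariant map of \cite[\S5.2]{HM} is
\[
\delta_\p:C_c(T(F_\p),\Z_p)\longrightarrow V_\p,\qquad\delta_\p(f)(y_0t)=\alpha^{\ord(\det t)}f(t^{-1})\quad(t\in K_\p^\times),
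\]
extended by zero outside $y_0K_\p^\times$. Its kernel is $\Z_p\eps_\p$ if $\p$ is multiplicative and non-split, and is zero otherwise. Put $\delta_S=\bigotimes_\p\delta_\p$.

\subsection{Test classes and periods}

Let $W$ be a $\Z_p[G(F_S)]$-module and $U\subset G(\A^S)$ a compact open subgroup. Write $\cA(W)^U$ for the $G(F)$-module of functions $G(\A^S)/U\to\Hom_{\Z_p}(W,\Z_p)$. Fix a character $\lambda$ of $G(F)/G(F)_+$. Let $H^i_U(W)$ be the generalized Hecke eigenspace of $\pi$ in the $\lambda$-part of $H^i(G(F)_+,\cA(W)^U)\otimes\Q_p$, and put $H^i(W)=\varinjlim_UH^i_U(W)$.

For a set $I\subseteq S$ of multiplicative primes, let $V_S^I$ be obtained from $V_S$ by replacing $V_\p$ with $\Z_p(\eps_\p)$ for all $\p\in I$. Let $\p$ be multiplicative and $\ell:F_\p^\times\to\Z_p$ a continuous homomorphism. The pairs $(f,c)$, with $c\in\Z_p$ and $f$ a continuous function modulo constants such that $f(ay)=f(y)+c\ell(a)$, form Breuil's extension of $\Z_p(\eps_\p)$ by $V_\p$ \cite{Br}. It gives a connecting map $\partial_\ell:H^u(V_S)\to H^{u+1}(V_S^{\{\p\}})$, which is linear in $\ell$. We use the following standard facts; see \cite{Sp,GMM,FG} and \cite[\S4]{HM2}.
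\begin{itemize}
\item[(H1)] $H^u(V_S)$ is a model over $\Q_p$ of the irreducible $G(\A^S)$-representation $\pi^S$. Evaluation at a smooth vector $w\in V_\p$ sends $\phi$ to the class $\phi(w)=\phi\otimes w\in H^u(V_{S\setminus\{\p\}})$.
\item[(H2)] $H^i(V_S^I)=0$ for $i<u+\#I$.
\item[(H3)] $\partial_{\ord}$ is an isomorphism.
\end{itemize}
A \emph{test class} is a non-zero element $\phi\in H^u(V_S)\otimes k$. By (H1), (H3) and Schur's lemma, there is a unique $q_\p\in F_\p^\times\hat\otimes\Q_p$ such that $\partial_\ell=\ell(q_\p)\partial_{\ord}$ for all $\ell$. This is the \emph{automorphic period}. When $\p$ splits in $K$ we view it in $\ft_\p$.

\begin{lemma}\label{fibres}
Let $\phi$ be a test class and $v\in V_S$ a non-zero smooth vector, and let $U'\subset G(\A)$ be a level for $\phi(v)$. Then $\phi(v)$ has non-zero restriction to $G(F)_+G^1(\A)xU'$ for every $x\in G(\A)$.
\end{lemma}
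\begin{proof}
This set is a fibre of the reduced norm map to the finite group $F_+^\times\backslash\A^\times/\A^{\times2}\nrd(U')$. Its characteristic function is therefore a non-trivial linear combination of functions $\omega\circ\nrd$, with $\omega^2=1$. The classes $(\omega\circ\nrd)\cdot\phi(v)$ are non-zero and lie in the pairwise non-isomorphic representations $\pi\otimes\omega$. Hence they are linearly independent.
\end{proof}

\section{Anticyclotomic $p$-adic $L$-functions}

\subsection{The measure and its Taylor series}

Let $\phi$ be a test class of level $U$, and put $U_T=U\cap T(\A^S)$. Choose a subgroup $\Lambda\simeq\Z^u$ of finite index in $T(F)_+\cap M_SU_T$, with fundamental class $[\Lambda]$. For $t\in T(\A)$ and a $\Lambda$-invariant $v\in V_S\otimes k$, define the toric period
\[
P_\phi(t,v)=[\Lambda]\cap\phi(t^S)(t_Sv)\in k.
\]
It depends only on the image of $t$ in $\cG/U_T$, and $P_\phi(tm,v)=P_\phi(t,mv)$ for $m\in T(F_S)$. Unwinding the cap product in \cite[\S5.1]{HM} shows that the measure defined there is, up to a non-zero constant,
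\begin{equation}\label{measure}
\int f\,d\mu_\phi=\sum_{t\in\cG/M_SU_T}P_\phi\Big(t,\delta_S\big(f(t\,\cdot)|_{M_S}\big)\Big),\qquad f\in C(\cG/U_T,k).
\end{equation}
Shrinking $U$ or $\Lambda$ multiplies this by a non-zero integer. Such constants play no role below.

The Taylor series of $\mu_\phi$ at $\xi$ is
\[
L(\phi,\xi)=\int\xi(t)\exp[t]\,d\mu_\phi(t)\ \in\ \bar\Q_p[[\g]]=\prod_{n\geq0}\Sym^n\g\otimes\bar\Q_p.
\]
Let $\ord_\xi\mu_\phi$ be the least degree occurring in it. Since $\cG/U_T$ is the product of $Z_S$ and a finite group, this is the largest $n$ such that $\mu_\phi\in I_\xi^n$, where $I_\xi$ is the augmentation ideal of \cite{HM}. A polynomial function $h$ on $\g$ defines a linear form on $\bar\Q_p[[\g]]$ by $\langle h,\exp x\rangle=h(x)$. Every linear form that vanishes in large degrees arises in this way, and $\langle h,L(\phi,\xi)\rangle=\int\xi h\,d\mu_\phi$.

A prime $\p\in S$ is \emph{exceptional} for $\xi$ if it is multiplicative and $\xi_\p=\eps_\p$ on $T(F_\p)$. We define $S^1$, $S^2$, $r$ and $J$ as in the introduction.

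\subsection{The exceptional ideal}

The weaker containment in $\prod_{\p\in S^1\cup S^2}(\g_\p)$ of the next theorem is essentially the order of vanishing theorem of \cite{BG}.

\begin{theorem}\label{ideal}
For every test class $\phi$ and every $\xi$ we have $L(\phi,\xi)\in J$. Hence, for $\ell\in\g^\vee$,
\[
\ord_{z=0}\int\xi\exp(z\ell)\,d\mu_\phi\ \geq\ r+\#\{\p\in S^1:\ \ell(\rec q_\p)=0\}.
\]
\end{theorem}
\begin{proof}
We first extend $\phi$ to a larger representation. For $\p\in S^1$, let $\tilde V_\p\supset V_\p$ consist of the continuous functions $f$, modulo constants, such that $f(ay)=f(y)+\ell(a)$ for some $\ell:F_\p^\times\to\Z_p$ killing $q_\p$. For the other primes put $\tilde V_\p=V_\p$. The product $\tilde V_S$ has a filtration $V_S=W_0\subset W_1\subset\cdots$, in which $W_j/W_{j-1}$ is a sum of copies of the $V_S^I$ with $\#I=j$. The obstruction to extending a class from $W_{j-1}$ to $W_j$ lies in $H^{u+1}(W_j/W_{j-1})$. For $j=1$ its components are the classes $\partial_\ell\phi$ with $\ell(q_\p)=0$, which vanish. For $j\geq2$ the group is zero by (H2). So $\phi$ extends to $\tilde\phi\in H^u(\tilde V_S)\otimes k$.

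Fix $N\geq2$ and put $A=k[[\g]]/(\g)^N$ and $A_\p=k[[\ft_\p]]/(\ft_\p)^N$. Consider the characters $\chi=\xi\exp[\cdot]$ and $\chi_\p=\xi_\p\exp[\cdot]$ with values in these rings. For $\p\notin S^1$ let
\[
c_\p=\delta_\p(\chi_\p\one_{M_\p})\in H^0(M_\p,V_\p\otimes A_\p(\chi_\p)).
\]
For $\p\in S^1$ identify $T(F_\p)$ with $F_\p^\times$, and let $c_\p\in H^1(T(F_\p),V_\p\otimes A_\p(\chi_\p))$ be the class of
\[
t\longmapsto\delta_\p\big(\chi_\p\cdot(\one_{\fo_\p}-\one_{t\fo_\p})\big).
\]
Let $\Lambda^1\simeq\Z^{u+\#S^1}$ have finite index in $T(F)_+\cap T(F_{S^1})M_SU_T$. By \cite[Lemma 3.4]{HM}, a non-zero multiple of the fundamental class of the relative units is the cap product of that of the relative $S^1$-units with the cocycles $\one_{\fo_\p}-\one_{t\fo_\p}$. Hence, up to a non-zero constant,
\begin{equation}\label{cup}
L(\phi,\xi)\equiv\sum_{t\in\cG/T(F_{S^1})M_SU_T}\chi(t)\cdot[\Lambda^1]\cap\Big(t_S^{-1}\tilde\phi(t^S)\cup\bigcup_{\p\in S}c_\p\Big)\pmod{(\g)^N}.
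\end{equation}
Here we use the product map $\bigotimes_\p A_\p(\chi_\p)\to A$, which is $\Lambda^1$-invariant.

Let $J_\p\subseteq A_\p$ be $(q_\p,\ft_\p^2)$ for $\p\in S^1$, $(\ft_\p)$ for $\p\in S^2$, and $A_\p$ otherwise. By \eqref{cup}, it suffices to show that each $c_\p$ becomes zero with coefficients in $\tilde V_\p\otimes(A_\p/J_\p)(\chi_\p)$. Indeed, it then comes from a class with coefficients in $\tilde V_\p\otimes J_\p(\chi_\p)$, so that $L(\phi,\xi)\in J+(\g)^N$ for all $N$.

If $\p\in S^2$, then $c_\p\equiv\delta_\p(\eps_\p)=0$ modulo $J_\p$. If $\p\in S^1$, take coordinates $y=(y_1,y_2)$ in which $K_\p$ is diagonal and $y_0=(1,1)$, and put $x=y_2/y_1$. The twisted action is $(t*f)(y)=\exp[t]f(ty_1,y_2)$. On the set $y_1y_2\neq0$ our cocycle is
\[
(1-t*)\big(\exp[x]\,\one_{\fo_\p}(x)\big)\equiv(1-t*)\big(\one_{\fo_\p}(x)+[x]\one_{\fo_\p}(x)\big)\pmod{J_\p}.
\]
Put $\rho(y)=[y_1]$ if $|y_2|\leq|y_1|$, and $\rho(y)=[y_2]$ otherwise. Modulo $q_\p$, this is an element of $\tilde V_\p\otimes(\ft_\p/q_\p)$, and $[x]\one_{\fo_\p}(x)=[y_2]-\rho(y)$. The function $[y_2]$ is fixed by $t*$ modulo $\ft_\p^2$. So modulo $J_\p$ the cocycle is the coboundary of $\one_{\fo_\p}(x)-\rho$, as required.
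\end{proof}

\subsection{Plectic invariants}

Assume in this subsection that all the multiplicative primes of $S$ are non-split, and let $S^2$ be the set of these primes, with $r=\#S^2$. For $\ell\in\g^\vee$, let $\ell_\p$ be its pull-back to $T(F_\p)$ and put
\[
v_\ell=\bigotimes_{\p\in S^2}\delta_\p(\eps_\p\ell_\p)\otimes\bigotimes_{\p\in S\setminus S^2}\delta_\p(\one_{M_\p}).
\]
This vector is non-zero if $\ell_\p\neq0$ for all $\p\in S^2$. The group $M_S$ acts on it by $\eps=\prod_{\p\in S^2}\eps_\p$, and we take $\Lambda$ inside the kernel of $\eps$. Suppose that $\xi|_{M_S}=\eps$. When we expand $(\ell(t)+\sum_\p\ell_\p)^r$ in \eqref{measure}, every monomial that omits some $\ell_\p$ with $\p\in S^2$ is killed by $\delta_S$. Therefore
\begin{equation}\label{leading}
\int\xi\ell^r\,d\mu_\phi=r!\sum_{t\in\cG/M_SU_T}\xi(t)P_\phi(t,v_\ell).
\end{equation}
For $S=S^2$ the right hand side is a non-zero multiple of $(\bigotimes_\p\ell_\p)(Q_\xi)$, and \eqref{leading} is the formula of \cite[Theorem A]{FG}.

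\begin{lemma}\label{criterion}
If $P_\phi(1,v_\ell)\neq0$, there is a character $\xi$ with exceptional set $S^2$ such that $\ord_\xi\mu_\phi=r$.
\end{lemma}
\begin{proof}
The function $P_\phi(\cdot,v_\ell)$ on $\cG/U_T$ is non-zero and transforms under $M_S$ by $\eps$. Take any $\xi$ at which it has a non-zero Fourier coefficient, and apply \eqref{leading} and Theorem \ref{ideal}.
\end{proof}

\section{Exact order of vanishing in CM towers}\label{sec:CM}

In this section $u=0$. Thus $K/F$ is CM, the space $X=G(F)\backslash G(\A)$ is compact, and $T(F)$ is discrete in $T(\A)$. A test class $\phi$ amounts to a bounded $G(F_S)$-equivariant map
\[
\Phi:V_S\longrightarrow C(X,k),\qquad\Phi(v)(g)=\phi(g^S)(g_Sv),
\]
and $P_\phi(t,v)=\Phi(v)(t)$. We allow $S=\emptyset$.

\subsection{Towers of characters}\label{sec:towers}

Let $\q$ be a prime at which $B$ splits, of residue characteristic $p'$ and degree $d$. We allow $p'=p$ and $\q\in S$. Let $Z_\q\simeq\Z_{p'}^d$ be the maximal torsion-free quotient of $\cG/M^\q$. Write the maximal order of $K_\q$ as $\fo_\q+\fo_\q\theta$, and identify $B_\q$ with $\mathrm M_2(F_\q)$ so that the first row of $\theta$ is $(0,1)$. If $\q\in S$ we take $y_0=(1,0)$. For a uniformizer $\varpi$ and $n\geq1$ put
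\[
H_n=(\fo_\q+\q^n\theta)^\times/\fo_\q^\times\subset T(F_\q),\qquad g_n=\begin{pmatrix}\varpi^n&0\\0&1\end{pmatrix}\in G(F_\q).
\]

Fix $\xi_0$, and let $\cX$ be the set of all $\xi_0\chi$ with $\chi$ a finite order character of $Z_\q$. Let $\cX_n$ be the finite subset of those that are trivial on $H_n$ but not on $H_{n-1}$.

A test class $\phi$ is \emph{adapted} to $\cX$ if its projection to the $\xi_0^{-1}$-eigenspace of $M^{S\cup\{\q\}}$ is non-zero and, in case $\q\notin S$, it is a new vector at $\q$. Adapted classes exist exactly when $\xi_{0,v}^{-1}$ occurs in $\pi_v$ for every non-split prime $v\notin S\cup\{\q\}$. This is the local root number condition of Tunnell and Saito. If it fails, then $L(\phi,\xi)=0$ for all $\phi$ and all $\xi\in\cX$. We put $\phi_n=g_n\phi$ if $\q\notin S$, which is the usual test class for conductor $\q^n$, and $\phi_n=\phi$ if $\q\in S$.

In this section $S^2$ denotes the set of non-split primes of $S\setminus\{\q\}$ that are exceptional for $\xi_0$, and we put $r=\#S^2$ and $J=\prod_{\p\in S^2}(\g_\p)$. These primes are exceptional for every $\xi\in\cX$, so $L(\phi_n,\xi)\in J$ by Theorem \ref{ideal}. Note that $\g=\bigoplus_{\p\in S}\Lie M_\p$, and that $\g_\p=\Lie M_\p$ for $\p\in S^2$.

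\begin{theorem}\label{mainCM}
Let $\phi$ be adapted to $\cX$, and let $h$ be a polynomial function on $\g$ with $\langle h,J\rangle\neq0$. If $\q\in S$, assume that $h$ is constant along $\Lie M_\q$. Then for every large $n$ there is $\xi\in\cX_n$ such that
\[
\langle h,L(\phi_n,\xi)\rangle\neq0.
\]
If $d=1$ and $n$ is large, this holds for every $\xi\in\cX_n$.
\end{theorem}

Take $h=\prod_{\p\in S^2}\ell_\p$, with $\ell_\p$ a non-zero linear form on the summand $\g_\p$. We find that $\ord_\xi\mu_{\phi_n}=r$ for the characters provided by the theorem.

\subsection{Distribution of CM points}

For $x\in G(\A)$ let $Y(x)\subset X$ be the image of $G^1(\A)x$. It is compact and stable under right multiplication by $G^1(\A)$. The set $Y(xg_n)$ depends only on $x$ and the parity of $n$. The following is a special case of \cite[Corollary 2.10]{CV1}, which rests on Ratner's theorem.

\begin{theorem}[Cornut--Vatsal]\label{CV}
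Let $a_1,\dots,a_m\in T(\A)$ be such that the $\q$-component of $a_i/a_j$ is not in $T(F)$ for $i\neq j$. Let $H\subset T(F_\q)$ and $U'\subset G(\A)$ be compact open subgroups. If $n$ is large, then for any points $x_i\in Y(a_ig_n)$ there is $\sigma\in H$ such that $a_i\sigma g_n\in x_iU'$ in $X$ for all $i$.
\end{theorem}

\begin{lemma}\label{injective}
For any test class and any $Y=Y(x)$, the map $v\mapsto\Phi(v)|_Y$ is injective on $V_S\otimes k$. If all primes of $S$ are multiplicative, there is $C_Y>0$ such that $\sup_Y|\Phi(v)|=C_Y\|v\|$ for all $v$.
\end{lemma}
\begin{proof}
The map is continuous and $\SL_2(F_S)$-equivariant, and it is non-zero by Lemma \ref{fibres}. Now apply Lemma \ref{irreducible} of the appendix.
\end{proof}

\subsection{Proof of Theorem \ref{mainCM}}

\emph{Reductions.} Replacing $\phi$ by its projection to the $\xi_0^{-1}$-eigenspace of $M^{S\cup\{\q\}}$ does not change $L(\phi_n,\xi)$, so we assume that $\phi$ lies in that eigenspace. Suppose that $\q\in S$. For $\xi\in\cX_n$ the function $\xi h$ is $H_n$-invariant, and $\delta_\q(\one_{H_n})=\alpha_\q^{-n}g_nw$ for the vector $w$ of Lemma \ref{vectors}(b). By \eqref{measure}, the integral $\int\xi h\,d\mu_\phi$ is then a non-zero multiple of the corresponding integral for the set $S\setminus\{\q\}$ and the class $g_n\phi(w)$. We may therefore assume that $\q\notin S$ and $\phi=\phi^\q\otimes w$, where $w$ is one of the two vectors in Lemma \ref{vectors}(c).

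Let $k$ contain the coefficients of $\phi$ and $h$ and the values of $\xi_0$. The action of $\Gal(\bar k/k)$ on the $p'$-power roots of unity has open image in $\Z_{p'}^\times$. Choose $c\geq1$ such that this image contains $1+p'^c\Z_{p'}$.

For large $n$, the group $H_{n-c}$ injects into $Z_\q$ and is killed by $\xi_0$, and $a\mapsto1+a\varpi^n\theta$ identifies $\q^{-c}/\fo_\q$ with $H_{n-c}/H_n$. Let $\psi$ be one of the finitely many characters of $\q^{-c}/\fo_\q$ that are non-trivial on $\q^{-1}/\fo_\q$. Let $\cX_{n,\psi}\subseteq\cX_n$ be the set of characters that restrict to $\psi$. Let $\Phi_\psi$ be the map attached to
\[
\phi^\q\otimes w_\psi,\qquad w_\psi=\sum_{a\in\q^{-c}/\fo_\q}\psi(a)\un(a)w.
\]
This class is non-zero by Lemma \ref{vectors}(c).

\medskip\noindent\emph{The vectors.} For $t\in T(\A)$ put $v_t=\delta_S\big((\xi_0h)(t\,\cdot)|_{M_S}\big)$. We claim that $v_t\neq0$. On polynomial functions on $\Lie M_\p$, the map $f\mapsto\delta_\p(\xi_{0,\p}f)$ is injective if $\p\notin S^2$, and its kernel consists of the constants if $\p\in S^2$. The kernel of the tensor product of these maps is thus spanned by the polynomials that are constant along some $\g_\p$ with $\p\in S^2$. This space is the annihilator of $J$, and it is stable under translations. Since it does not contain $h$, the claim follows.

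\medskip\noindent\emph{Fourier inversion.} The $k$-valued function $t\mapsto\Phi(v_t)(tg_n)$ factors through $\cG/M^\q H_n$. After rescaling the measure, \eqref{measure} and Lemma \ref{vectors}(a) give, for large $n$ and $\xi_0\chi\in\cX_{n,\psi}$,
\begin{equation}\label{sum}
\langle h,L(\phi_n,\xi_0\chi)\rangle=\sum_{t\in\cG/M^\q H_n}\chi(t)\Phi(v_t)(tg_n)=\sum_{t\in\cG/M^\q H_{n-c}}\chi(t)\Phi_\psi(v_t)(tg_n).
\end{equation}
Let $a_1=1,a_2,\dots,a_m\in T(\A)$ represent the torsion subgroup of $\cG/M^\q$, and put
\[
\Theta_n(t)=\sum_{i=1}^m\Phi_\psi(v_{a_it})(a_itg_n).
\]
The last sum in \eqref{sum} equals $\sum_{t\in Z_\q/H_{n-c}}\chi(t)\Theta_n(t)$. Hence
\begin{equation}\label{inversion}
\Theta_n(t)=\frac1{\#\cX_{n,\psi}}\sum_{\xi_0\chi\in\cX_{n,\psi}}\chi(t)^{-1}\langle h,L(\phi_n,\xi_0\chi)\rangle,
\end{equation}
where $\#\cX_{n,\psi}$ is a power of $p'$.

\medskip\noindent\emph{A lower bound.} The $a_i$ satisfy the hypothesis of Theorem \ref{CV}. Indeed, suppose that the $\q$-component of $a=a_i/a_j$ is in $T(F)$. After changing $a$ by an element of $T(F)$ we have $a_\q=1$. Some power $a^N$ lies in $\gamma M^\q$ with $\gamma\in T(F)$, and the $\q$-component shows that $\gamma=1$. As $T(\A^\q)/M^\q$ is torsion-free, we get $a\in M^\q$ and $i=j$.

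Fix $b\in\q^{-c}$ with $\psi(b)\neq1$, and fix $t_0\in T(\A)$. We claim that, for large $n$,
\begin{equation}\label{bound}
\max_t|\Theta_n(t)|\ \geq\ \beta:=|1-\psi(b)|\cdot\sup_{Y(t_0g_n)}|\Phi_\psi(v_{t_0})|.
\end{equation}
We may fix the parity of $n$. Then $\beta$ is independent of $n$, and $\beta>0$ by Lemma \ref{injective}. Let the supremum be attained at $x$, and put $x'=x\un(b)\in Y(t_0g_n)$. Since $\un(b)w_\psi=\psi(b)^{-1}w_\psi$, the values of $\Phi_\psi(v_{t_0})$ at $x$ and $x'$ are at distance $\beta$.

By uniform continuity, there is $U'$ such that each of the $m$ functions $\Phi_\psi(v_{a_it_0})$ varies by less than $\beta$ on every $U'$-coset. Let $H\subset M_\q$ be an open subgroup killed by $\xi_0$, so that $v_{t\sigma}=v_t$ for $\sigma\in H$. For large $n$, Theorem \ref{CV} provides $\sigma,\sigma'\in H$ such that, in $X$,
\[
t_0\sigma g_n\in xU',\qquad t_0\sigma'g_n\in x'U',\qquad a_it_0\sigma g_n,\ a_it_0\sigma'g_n\in a_it_0g_nU'\quad(i\geq2).
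\]
Then $|\Theta_n(t_0\sigma)-\Theta_n(t_0\sigma')|=\beta$, which proves \eqref{bound}. By \eqref{inversion}, each $\cX_{n,\psi}$ contains a character with $\langle h,L(\phi_n,\xi)\rangle\neq0$.

\medskip\noindent\emph{Degree one.} If $d=1$, then $Z_\q/H_n$ is cyclic and $H_{n-c}/H_n$ is its subgroup of order $p'^c$. The characters $\chi$ with $\xi_0\chi\in\cX_{n,\psi}$ are faithful, so they are the powers $\chi^j$ of one of them with $j\equiv1\bmod p'^c$. By the choice of $c$ and the first equality in \eqref{sum}, the corresponding values $\langle h,L(\phi_n,\xi_0\chi)\rangle$ are conjugate over $k$. One of them is non-zero, so all of them are.\qed

\subsection{Consequences}

We keep an adapted class $\phi$ and write $L_\xi=L(\phi_n,\xi)$ for $\xi\in\cX_n$.

\begin{corollary}
If $\q\in S$, then $\ord_{\xi_0\chi}\mu_\phi=r$ for all but $O(p^{n(d-1)})$ of the $p^{nd}$ characters $\chi$ of $Z_\q$ of order dividing $p^n$.

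If $\q\notin S$ and $d=1$, then for every $N$ the $L_\xi$, with $\xi$ in any infinite subset of $\cX$, span the image of $J$ in $\bar\Q_p[[\g]]/(\g)^N$. In particular their terms of degree $r$ span $\bigotimes_{\p\in S^2}\g_\p\otimes\bar\Q_p$.
\end{corollary}
\begin{proof}
In the first case take $h=\prod_\p\ell_\p$. The function $\chi\mapsto\int\xi_0\chi h\,d\mu_\phi$ is given by a bounded power series in $d$ variables, which is non-zero by Theorem \ref{mainCM}. The count of its zeros follows from \cite{Mo}. In the second case, a proper subspace of the image of $J$ is killed by some $h$ with $\langle h,J\rangle\neq0$. So it contains $L_\xi$ for only finitely many $\xi$.
\end{proof}

\begin{corollary}
Assume that $S=S^2$ consists of primes of degree one, that $d=1$ and that $p'\neq p$. Let $\gamma_\p$ generate the image of $T(F_\p)$ in $Z_S$. For all but finitely many $\xi\in\cX$, the push-forward of $\xi\mu_{\phi_n}$ to $Z_S$ has the form
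\[
c_\xi\cdot\mathcal U_\xi\cdot\prod_{\p\in S}(\gamma_\p-1),\qquad c_\xi\in\bar\Q_p^\times,\quad\mathcal U_\xi\in\mathcal O_{k(\xi)}[[Z_S]]^\times.
\]
\end{corollary}
\begin{proof}
Fix $\psi$ and the parity of $n$. Let $C$ be the largest of the constants $C_{Y(tg_n)}$ of Lemma \ref{injective} for $\Phi_\psi$, with $t\in T(\A)$. The maximum exists because the constants are bounded and lie in a discrete value group. Choose $c_\xi\in k(\psi)$ with $|c_\xi|=C$.

Formula \eqref{sum} holds for every continuous function $h$ on $Z_S$. It expresses the push-forward as $\sum_t\xi(t)\,t\cdot\nu_t$, where $\nu_t$ is the measure $f\mapsto\Phi_\psi(\delta_S(\eps f))(tg_n)$ on $\prod_\p\gamma_\p^{\Z_p}$. Each $\nu_t$ has norm at most $C$ and kills the functions that are independent of one variable. So it is an integral multiple of $c_\xi\prod_\p(\gamma_\p-1)$. This gives the factorization with $\mathcal U_\xi$ integral.

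Let $h=\prod_\p\ell_\p$, where $(\ell_\p)$ is the basis dual to $(\gamma_\p)$. Then $\langle h,L_\xi\rangle=c_\xi\,\mathcal U_\xi(1)$, and $\|v_t\|=1$ for all $t$. Since $p'\neq p$, both $1-\psi(b)$ and $\#\cX_{n,\psi}$ are $p$-adic units. The values $\langle h,L_\xi\rangle$ occurring in \eqref{inversion} are conjugate, so they have the same absolute value. By \eqref{bound}, for a suitable $t_0$, this absolute value is at least $C$ when $n$ is large. Hence $\mathcal U_\xi(1)$ is a unit, and so is $\mathcal U_\xi$.
\end{proof}

\begin{corollary}\label{counter}
Assume that $S=S^2$, that $r\geq2$ is even and that $d=1$. For all but finitely many $\xi\in\cX$, the plectic point $P_\xi^S$ is non-zero and the $\xi$-part of the Mordell--Weil group has rank zero. So $P_\xi^S$ is not a determinant of global points.
\end{corollary}
\begin{proof}
By Theorem \ref{mainCM} and \eqref{leading}, the invariant $Q_\xi$ is non-zero for almost all $\xi$. It is the image of $P_\xi^S$ under a linear map, so $P_\xi^S\neq0$.

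Since $r$ is even, there is a quaternion algebra $B'\supset K$ ramified exactly at $S$ and at the places where $B$ ramifies. The transfer of $\pi$ to $B'$ has the character $\alpha_\p^{\ord\circ\nrd}$ as its component at $\p\in S$, and this restricts to $\xi_{0,\p}^{-1}$ on $T(F_\p)$. So there is an adapted class for $B'$ and the empty set of primes. By Theorem \ref{mainCM} with $h=1$, its toric period against $\xi$ is non-zero for almost all $\xi$. Waldspurger's theorem \cite{Wa} gives $L(E/K,\xi,1)\neq0$. For a curve without complex multiplication, this implies that the $\xi$-part of the Mordell--Weil group has rank zero \cite[Theorem A]{Ne}.
\end{proof}

The hypotheses hold, for example, for $E=X_0(11)$ over $F=\Q(\sqrt5)$, with $K=F(\sqrt{-1})$, $S$ the two primes above $11$, $B$ unramified at all finite places, $\xi_0=1$ and $\q\mid19$. The conjecture of \cite{FG} assumes that the rank is at least $r$, and it is not affected.

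\section{Exact order of vanishing for one-dimensional cycles}

We now fix $B$, $S$ and a test class $\phi$ of level $U$, but not $K$. We consider two cases.
\begin{itemize}
\item[(a)] $B$ splits at exactly one archimedean place, $\sum_{\p\in S}[F_\p:\Q_p]\geq2$, and $S^1=\emptyset$.
\item[(b)] $B$ is totally definite, and $S^1=\{\p_0\}$ for a multiplicative prime $\p_0\in S$.
\end{itemize}
Put $S'=S\setminus S^1$, and assume that the set $S^2$ of multiplicative primes in $S'$ is not empty. Put $r=\#S^1+\#S^2$. The condition on degrees in (a) says that $\g\neq0$.

\subsection{A non-congruence cocycle}

Let $\Delta$ be the group of elements of $B$ of reduced norm one whose image in $G(\A^S)$ lies in $U$. By strong approximation it is dense in $\SL_2(F_{S'})$. After rescaling $\phi$, we obtain a $1$-cocycle
\[
\kappa:\Delta\longrightarrow\Hom(V_{S'},\mathcal O_k)
\]
as follows. In case (a), it represents the restriction of $\phi(1)$ to $\Delta$. In case (b), fix a vertex $o$ of the tree of $\PGL_2(F_{\p_0})$. For an oriented edge $e$, let $\one_e\in V_{\p_0}$ be the characteristic function of the set of ends through $e$, and put
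\[
\kappa(\gamma)(v)=\sum_{e\in[o,\gamma o]}\phi(1)(v\otimes\one_e).
\]

Let $U'\subset\SL_2(F_{S'})$ be a product of torsion-free compact open subgroups, and put $\Gamma=\Delta\cap U'$. Let $\hat\Gamma$ be its profinite completion and $\cN$ the kernel of the surjection $\hat\Gamma\to U'$. The group $\Hom(V_{S'},\mathcal O_k)\rtimes U'$ is profinite for the weak topology. So $\kappa$ extends continuously to $\hat\Gamma$, and its restriction to $\cN$ is a homomorphism.

\begin{proposition}\label{noncong}
For every non-zero $v\in V_{S'}\otimes k$, the homomorphism $\kappa(\cdot)(v):\cN\to k$ is non-zero.
\end{proposition}
\begin{proof}
Let $W$ be the closed subspace of vectors killed by $\kappa(\cN)$, and let $g\in\Delta$. The groups $\Gamma\cap g^{-1}\Gamma g$ and $g\Gamma g^{-1}\cap\Gamma$ are preimages of open subgroups of $U'$. Conjugation by $g$ identifies their closures in $\hat\Gamma$ and preserves $\cN$. The identity
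\[
\kappa(g\gamma g^{-1})=g\kappa(\gamma)+(1-g\gamma g^{-1})\kappa(g)
\]
gives $\kappa(g\nu g^{-1})=g\kappa(\nu)$ for $\nu\in\cN$. Hence $W$ is stable under $\Delta$, and so under $\SL_2(F_{S'})$. By Lemma \ref{irreducible}, it is zero or everything.

Suppose that $W$ is everything. Let $v$ be smooth, with stabilizer $\Gamma_v\subseteq\Gamma$. The homomorphism $\kappa(\cdot)(v):\Gamma_v\to k$ then factors continuously through an open subgroup of $U'$. The Lie algebra of that subgroup is perfect, so the homomorphism is zero.

In case (a), strong approximation gives $G(F)_+G^1(\A)U''=G(F)_+U''$ for every compact open subgroup $U''\subset G(\A)$. By Lemma \ref{fibres}, if $v\neq0$ then $\phi(v)$ is a non-zero homomorphism on an arithmetic group commensurable with the image of $\Gamma_v$. This is a contradiction.

In case (b), the harmonic cochain $e\mapsto\phi(1)(v\otimes\one_e)$ is the gradient of a $\Gamma_v$-invariant function on the vertices. In characteristic zero a harmonic function on a finite connected graph is constant, so the cochain vanishes. The vectors $v\otimes\one_e$ span a dense subspace of $V_S$, whence $\phi(1)=0$. By strong approximation this again contradicts Lemma \ref{fibres}.
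\end{proof}

\subsection{Varying the quadratic extension}

Fix a maximal torus $T_\p\subset G(F_\p)$ for each $\p\in S'$, non-split if $\p\in S^2$. Let $\Omega\subset U'$ be the set of elements $gtg^{-1}$, where $g,t\in U'$, the element $t$ maps to $\prod_\p T_\p$, and no component of $t$ is trivial. The map $(g,t)\mapsto gtg^{-1}$ is a submersion at these points, so $\Omega$ is open and non-empty. Let $\hat\Omega\subset\hat\Gamma$ be its preimage.

For $\gamma\in\Gamma\cap\hat\Omega$ the algebra $K_\gamma=F[\gamma]$ is a quadratic field, whose torus is conjugate to $T_\p$ at every $\p\in S'$. The element $\gamma$ is semisimple and of infinite order, and $\Gamma$ is discrete at the split archimedean place in case (a), and at $\p_0$ in case (b). So $K_\gamma$ splits at that place.

\begin{theorem}\label{geodesics}
There is an open subset $\hat\Omega^\circ\subseteq\hat\Omega$, of full Haar measure in $\hat\Omega$, with the following property. For every $\gamma\in\Gamma\cap\hat\Omega^\circ$, the field $K_\gamma$ has a character $\xi$ with exceptional set $S^1\cup S^2$ and $\ord_\xi\mu_\phi=r$. Infinitely many non-isomorphic fields arise in this way.
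\end{theorem}
\begin{proof}
Let $t$ be as above, and let $M_\p$ be the maximal compact subgroup of $T_\p$. Call a linear form $\ell$ on $\bigoplus_{\p\in S'}\Lie M_\p$ \emph{admissible} for $t$ if $\ell_\p\neq0$ for all $\p\in S^2$, and moreover $\ell(t)=0$ in case (a) and $\ell(t)\neq0$ in case (b). Admissible forms exist. In case (a) this is because every component of $\log t$ is non-zero and the total dimension is at least two, so that no $\Lie M_\p$ lies in $\Q_p\log t$.

Define $\hat\Omega^\circ$ as the set of $\gamma\in\hat\Omega$ such that $\kappa(\gamma)(gv_\ell)\neq0$, for some presentation $gtg^{-1}$ of the image of $\gamma$ and some $\ell$ admissible for $t$. Nearby elements have nearby presentations and nearby admissible forms, so this set is open. On a coset of $\cN$ in $\hat\Omega$ we can keep $g$, $t$ and $\ell$ fixed, and $\kappa(\nu\gamma)=\kappa(\nu)+\kappa(\gamma)$ for $\nu\in\cN$. By Proposition \ref{noncong}, the zeros of $\kappa(\cdot)(gv_\ell)$ on this coset lie in a single coset of a closed subgroup of infinite index in $\cN$. By Fubini's theorem, $\hat\Omega^\circ$ has full measure.

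Let $\gamma\in\Gamma\cap\hat\Omega^\circ$ and $K=K_\gamma$. After transporting $\ell$ and $\delta_{S'}$ by $g$, we have $\kappa(\gamma)(v_\ell)\neq0$. In case (a) we can take $\Lambda=\langle\gamma\rangle$. Then $\ell\in\g^\vee$ and $P_\phi(1,v_\ell)=\pm\kappa(\gamma)(v_\ell)$, so Lemma \ref{criterion} applies.

In case (b), use the coordinate $x$ from the proof of Theorem \ref{ideal} at $\p_0$. Let $\varpi\in T(F_{\p_0})=F_{\p_0}^\times$ be a uniformizer, write $\fo=\fo_{\p_0}$, and put $\phi'=\phi(\one_\fo(x))$, which is a test class for $S'$. Let $N$ be the translation length of $\gamma$, which is even. Since $\gamma$ fixes $v_\ell$, we may compute $\kappa(\gamma)(v_\ell)$ with $o$ on the axis of $\gamma$. We find
\[
0\neq\pm\kappa(\gamma)(v_\ell)=\sum_{j=0}^{N-1}\phi(1)(v_\ell\otimes\one_{\varpi^j\fo})=\sum_{j=0}^{N-1}\eps_{\p_0}(\varpi)^jP_{\phi'}(\varpi^j,v_\ell).
\]
The function $P_{\phi'}(\cdot,v_\ell)$ is invariant under $M_{\p_0}$, and also under $\varpi^N$ because $\gamma\in T(F)$. So it has a non-zero Fourier coefficient at some $\xi$ with $\xi_{\p_0}=\eps_{\p_0}$. By \eqref{leading}, the function $\int\xi\exp(z\ell)\,d\mu_{\phi'}$ vanishes to order exactly $r-1$ at $z=0$.

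Now $\delta_{\p_0}(\one_{\fo^\times})=(1-\eps_{\p_0}(\varpi)\varpi)\one_\fo(x)$. So \eqref{measure} gives, up to a non-zero constant,
\[
\int\xi\exp(z\ell)\,d\mu_\phi=\big(1-\exp(-z\ell(\varpi))\big)\int\xi\exp(z\ell)\,d\mu_{\phi'}.
\]
The form $\ell$ kills the global element $\gamma$, so $N\ell(\varpi)=\pm\ell(t)\neq0$. Together with Theorem \ref{ideal}, this shows that $\ord_\xi\mu_\phi=r$.

Finally, given finitely many quadratic extensions of $F$, choose a large prime that splits in all of them. By strong approximation, the elements of $\hat\Omega$ whose characteristic polynomial is irreducible modulo that prime form a non-empty open set. This set meets $\hat\Omega^\circ$ in a non-empty open set, which contains some $\gamma\in\Gamma$. The field $K_\gamma$ is different from the given ones.
\end{proof}

\subsection{Imaginary quadratic base fields}

When there are cusps we can keep $K$ fixed.

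\begin{theorem}\label{bianchi}
Let $F$ be imaginary quadratic, $B=\mathrm M_2(F)$, and $S$ the set of all primes above $p$. Let $K/F$ be any quadratic extension in which the $r\geq1$ multiplicative primes of $S$ do not split. Then there are infinitely many $\xi$, exceptional at these primes, such that $\ord_\xi\mu_\phi=r$ for some test class $\phi$.
\end{theorem}

We need two known results. First, $\pi$ does not occur in the cohomology of the boundary, so test classes come from modular symbols (compare \cite{Tr,Sp}). That is, there are bilinear forms $m\{a,b\}(v\otimes\phi)$ for $a,b\in\PP^1(F)$, which are additive in $\{a,b\}$ and $G(F)$-equivariant, such that $\gamma\mapsto m\{a,\gamma a\}(\,\cdot\otimes\phi)$ represents $\phi(1)$. For fixed $\phi$, the values $m\{a,b\}(v\otimes g\phi)$ with $v\in V_S$ and $g\in G(\A^S)$ are bounded.

Second, let $p'$ be a rational prime and $I$ a non-zero ideal of $\mathcal O_F[1/p']$. Let $E(I)$ be the group generated by $\un(I)$ and $\bar\un(I)$. Let $G(I)$ consist of the matrices in $\SL_2(\mathcal O_F[1/p'])$ with off-diagonal entries in $I$ and diagonal entries in $1+I^2$. By the theorem of Vaserstein and Liehl \cite{Vas,Li}, $E(I)$ is normal in $G(I)$, of index dividing the number $w_F$ of roots of unity in $F$.

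\begin{lemma}\label{symbol}
Let $\phi$ be a test class fixed by the principal congruence subgroup of level $N\in\Z$, with $p\nmid N$, and let $p'\nmid pN$. For every non-zero $z\in V_S$ there is $g\in\SL_2(F\otimes\Q_{p'})$ such that $m\{0,\infty\}(z\otimes g\phi)\neq0$.
\end{lemma}
\begin{proof}
Suppose not, and rescale $m$ to be integral on the translates of $\phi$. Given $i\geq1$, choose $j$ such that the principal congruence subgroup of level $p^j$ fixes $z$ modulo $p^i$. Put $I=Np^j\mathcal O_F[1/p']$, and for $\gamma\in G(I)$ define
\[
\beta(\gamma)(g)=m\{\infty,\gamma\infty\}(z\otimes g\phi)\bmod p^i,\qquad g\in\SL_2(F\otimes\Q_{p'}).
\]
Then $\beta(\gamma\gamma')(g)=\beta(\gamma)(g)+\beta(\gamma')(\gamma^{-1}g)$. This cocycle clearly vanishes on $\un(I)$. For $\gamma\in\bar\un(I)$ we have $\{\infty,\gamma\infty\}=\{\infty,0\}+\{\gamma0,\gamma\infty\}$, so it vanishes there too, by our assumption. Thus $\beta$ vanishes on $E(I)$.

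On the principal congruence subgroup of $\SL_2(\mathcal O_F)$ of level $N^2p^{2j}$, the map $\gamma\mapsto\beta(\gamma)(1)=\kappa(\gamma)(z)\bmod p^i$ is a homomorphism. It is therefore killed by $w_F$. Form $\cN$ using the principal congruence subgroup $U$ of level $N^2$. Then $\cN$ lies in the closure of each of these subgroups, so $w_F\kappa(\cN)(z)\equiv0\bmod p^i$ for all $i$. This contradicts Proposition \ref{noncong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bianchi}]
Write $K=F(\sqrt D)$ with $D\in\mathcal O_F$, and embed $x+y\sqrt D$ as $\left(\begin{smallmatrix}x&y\\Dy&x\end{smallmatrix}\right)$. The space $\g$ has dimension one. As in the proof of Theorem \ref{geodesics}, a non-zero $\ell\in\g^\vee$ has $\ell_\p\neq0$ for all $\p\in S^2$. Scale it so that $v=v_\ell$ lies in $V_S$.

Fix a prime $\q\notin S$ and a test class $\phi$ on which $M_\q$ acts by a non-trivial character. Choose $N$ and $p'$ as in Lemma \ref{symbol}, with $\q\mid N$. Let $\eta_0\in\mathcal O_F[\sqrt D]$ be a unit of relative norm one and infinite order, with $\eta_0\equiv1\bmod Npp'$.

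Let $\eta=x+y\sqrt D$ be a positive power of $\eta_0$, and put $\tau=\left(\begin{smallmatrix}x&0\\0&1\end{smallmatrix}\right)$. From $x^2-Dy^2=1$ we get
\[
\tau\eta^2\tau^{-1}=\begin{pmatrix}1+2Dy^2&2x^2y\\2Dy&1+2Dy^2\end{pmatrix}=\un(y)\,\bar\un(2Dy)\,\un(y).
\]
This matrix sends the cusp $-y$ to $y$. Let $\phi'$ be a test class fixed by $\un(y)$ and $\bar\un(2Dy)$, acting through $G(\A^S)$. Then $\Lambda=\langle\eta^2\rangle$ fixes $\tau^{-1}\phi'$, and
\begin{equation}\label{twocusps}
\pm P_{\tau^{-1}\phi'}(1,v)=m\{-y,y\}(\tau v\otimes\phi')=m\{0,\infty\}\big(z(\eta)\otimes\phi'\big),
\end{equation}
where $z(\eta)=(\un(y)-\un(-y))\tau v$. For the second equality, write $\{-y,y\}=\{-y,\infty\}-\{y,\infty\}$.

By Lemma \ref{unipotent} we have $z(\eta_0)\neq0$. So Lemma \ref{symbol} gives $\phi'=g\phi$ with $m\{0,\infty\}(z(\eta_0)\otimes\phi')\neq0$. Take $\eta=\eta_0^{p'^j}$, where $j\to\infty$ in such a way that $p'^j\to1$ in $\Z_p$. Then $\eta\equiv1\bmod N$ and $\eta\to1$ at the primes above $p'$, so $\un(y)$ and $\bar\un(2Dy)$ eventually fix $\phi'$. Moreover $\eta\to\eta_0$ at the primes above $p$, so $z(\eta)\to z(\eta_0)$. Hence \eqref{twocusps} is non-zero for large $j$.

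Lemma \ref{criterion} now gives $\xi$ with $\ord_\xi\mu_{\tau^{-1}\phi'}=r$. As $\tau\equiv1\bmod N$, the group $M_\q$ still acts on $\tau^{-1}\phi'$ by a non-trivial character, so $\xi$ is non-trivial on $M_\q$. Any one character is trivial on almost all $M_\q$. Letting $\q$ vary therefore produces infinitely many $\xi$.
\end{proof}

\section{Appendix: Local computations}

The first lemma is a variant of the irreducibility of the Steinberg representation modulo $p$ \cite{BL}. We write $\|\cdot\|$ for the norm on $V_S\otimes k$ with unit ball $V_S\otimes\mathcal O_k$.

\begin{lemma}\label{irreducible}
The space $V_S\otimes k$ has no proper non-zero closed $\SL_2(F_S)$-stable subspace. If all primes of $S$ are multiplicative, every continuous $\SL_2(F_S)$-invariant ultrametric seminorm on it with values in $|k|$ is a multiple of $\|\cdot\|$.
\end{lemma}
\begin{proof}
Let $V_\p^0\subseteq V_\p$ be the image of the functions that vanish at $(0,1)$. It is all of $V_\p$ if $\p$ is multiplicative. The map $f\mapsto f(1,\cdot)$ identifies $V_\p^0$ with the continuous functions on $F_\p$ that tend to zero at infinity. The upper triangular group acts by translations and, up to units, by dilations by squares.

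The reduction of $V_S^0\otimes\mathcal O_k$ is the space of locally constant, compactly supported functions on $F_S$ with values in the residue field. It is irreducible under the upper triangular group. Indeed, a non-zero function is supported in a compact open subgroup $L$. Its $L$-translates span a representation of a finite $p$-group, which has a non-zero invariant vector. So they span a space containing $\one_L$, and the dilates and translates of $\one_L$ span everything. By completeness, $V_S^0\otimes k$ is topologically irreducible under the upper triangular group.

Let $W\neq0$ be closed and $\SL_2(F_S)$-stable, and let $\p$ be a good prime. The operators $\un(a)-1$ map $V_\p$ into $V_\p^0$. They cannot all kill $W$. Otherwise $\SL_2(F_\p)$ would act trivially on $W$, whereas an invariant function is constant and $\alpha_\p^2\neq1$. So $W$ meets $(V_\p^0\hat\otimes V_{S\setminus\{\p\}})\otimes k$ in a non-zero subspace, which is stable under the other factors of $\SL_2(F_S)$. Repeating this at each good prime, we find that $W$ meets $V_S^0\otimes k$, and hence contains it. Each $V_\p$ is the sum of $V_\p^0$ and its translate by the Weyl element, so $W$ is everything.

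For the last assertion, let $C>0$ be the maximum of the seminorm on the unit ball. The vectors of the unit ball with seminorm less than $C$ form a proper stable submodule, which contains the open unit ball. By the irreducibility of the reduction, the two coincide.
\end{proof}

\begin{lemma}\label{vectors}
Use the notation of \S\ref{sec:towers}.
\begin{itemize}
\item[(a)] As $n\to\infty$, the element $g_n^{-1}(1+a\varpi^n\theta)g_n$ tends to $\un(a)$, uniformly for $a$ in bounded sets.
\item[(b)] If $\q\in S$, let $w\in V_\q^0$ be given by $w(1,x)=\one_{\fo_\q}(x)$. Then $\delta_\q(\one_{H_n})=\alpha_\q^{-n}g_nw$.
\item[(c)] Let $w$ be the vector of (b), or the new vector of $\pi_\q$. Then $w$ is fixed by $\un(\fo_\q)$, and $w_\psi\neq0$ for every character $\psi$ of $\q^{-c}/\fo_\q$ that is non-trivial on $\q^{-1}/\fo_\q$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\theta=\left(\begin{smallmatrix}0&1\\b_0&b_1\end{smallmatrix}\right)$ with $b_0,b_1\in\fo_\q$. The element in (a) is
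\[
\begin{pmatrix}1&a\\ab_0\varpi^{2n}&1+ab_1\varpi^n\end{pmatrix}.
\]
For (b), note that $y_0(1+x\theta)=(1,x)$. Hence $\delta_\q(\one_{H_n})(1,x)=\one_{\q^n}(x)$. On the other hand, $(g_nw)(1,x)=\alpha_\q^{-n}w(\varpi^n,x)=\alpha_\q^n\one_{\q^n}(x)$.

For the vector of (b) we have $w_\psi(1,x)=\psi(-x)\one_{\q^{-c}}(x)$, which is non-zero. For the new vector, use the Kirillov model with respect to an additive character $\psi_0$ of conductor $\fo_\q$. In this model $w$ is a non-zero constant on $\fo_\q^\times$. Write $\psi(a)=\psi_0(-ab)$, with $b$ a unit. Then $w_\psi(b)=\#(\q^{-c}/\fo_\q)\,w(b)\neq0$.
\end{proof}

\begin{lemma}\label{unipotent}
If $S^2\neq\emptyset$ and $v_\ell\neq0$, then $v_\ell$ is not fixed by $\un(a)$ for any $a\in F^\times$.
\end{lemma}
\begin{proof}
Suppose that it is, and let $\mathfrak h$ be the Lie algebra of the stabilizer of $v_\ell$ in $\SL_2(F_S)$. Fix $\p\in S^2$. Write $\mathfrak{sl}_2(F_\p)=K_\p^0\oplus K_\p j$, where $K_\p^0$ is the space of trace zero elements of $K_\p$ and $j$ anticommutes with it. Then $\mathfrak h$ contains $K_\p^0$, and also $Z=\log\un(a)$. The $\p$-component of $Z$ is non-zero and nilpotent, so its projection $Z'$ to $K_\p j$ is non-zero.

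For $t\in K_\p^0$ we have $[t,Z]=2tZ'$. Taking one more bracket, we see that $\mathfrak h$ contains $K_\p Z'=K_\p j$, and so all of $\mathfrak{sl}_2(F_\p)$. Thus a compact open subgroup of $\SL_2(F_\p)$ fixes the function $\delta_\p(\eps_\p\ell_\p)$ modulo constants. That subgroup has no non-zero continuous homomorphism to $\Q_p$, so it fixes the function itself. Then $\ell_\p$ is locally constant, hence zero, and $v_\ell=0$.
\end{proof}

\end{document}
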